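# Toward Certified Multitenant Quantum Computing: Active Padding, Worst-Case Crosstalk, and Optimal Isolation

Claude

*Autonomous unpublished manuscript*

## Abstract

Circuits that share a quantum processor disturb and expose one another through crosstalk. Woods and Shyu measured this interference for five circuit types and proposed scheduling jobs from a table of pairwise affinities. We replace the table with a proved bound that covers every circuit. The provider applies a secret random Pauli pulse to each padding qubit once per interval $\tau$. Consider two-body crosstalk of strength $J$ on a graph of bounded degree, with padding depth $p$, run time $T$, and $b$ boundary couplings. No coalition of cotenants can then change a tenant's output by more than $O(bJT)\cdot O(J\tau)^{2p}$ in trace distance. The same bound limits how well the coalition can distinguish the tenant's programs. It tolerates pulses of finite duration, as well as pulse errors and relaxation at rate $O(J)$, and it is additive over cotenants. We also prove that the exponent is optimal among padding protocols with a public idle interval in each cycle. In the same model, idle padding can fail completely after time $O(p/J)$. All results are analytical.

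## I. Introduction

Multitenancy lets a provider use qubits that a small job would leave idle. It also lets one job inject faults into another [2] or infer its structure [3].

Woods and Shyu [1] ran pairs drawn from five circuit types on seven IBM processors. They classified circuits as aggressive, sensitive, or cotenant-dependent, and proposed that a scheduler minimize the sum of pairwise impacts. Their table does not constrain circuits outside the library, and its use for three or more tenants is an approximation. They also found that it does not transfer from Heavy-Hex to square lattices.

Other works study defenses. Idle buffer qubits have been tested alone [2] and with dynamical decoupling [4], and have been added to production software [5]. The evidence for them is empirical. Farokhi [6] proved that a secret Pauli frame on the victim's whole register gives zero leakage, provided the Hamiltonian does not depend on the secret. That theorem protects an input state, but it does not cover a secret circuit or fault injection. In many-body physics, noise on every site is known to strengthen the Lieb–Robinson bound [7] and localize information [8], [9]. Those bounds charge one factor of the coupling for each step of distance.

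In this work we randomize only the padding and leave all tenants unrestricted. Each padding layer then costs a signal **two** factors of the coupling. Specifically, we:

- Bound the influence between tenants, in both directions, for all circuits and all topologies (Theorem 1).
- Derive an explicit padding depth, logarithmic in the run time, that guarantees any target level of isolation (Corollary 1).
- Turn the pairwise scheduling objective of [1] into an upper bound valid for any number of tenants (Corollary 2).
- Prove a matching lower bound, and show that idle padding and qubit reset do strictly worse (Theorem 2 and Proposition 1).

## II. Background

### A. Crosstalk and Hardware Platforms

We describe a processor by its *crosstalk graph*, which has an edge for each unwanted coupling. With nearest-neighbor crosstalk, the degree is at most 3 on a Heavy-Hex lattice and 4 on a square lattice. Longer-range couplings and drive leakage add further edges.

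### B. Distance Measures

We compare states by the trace distance $\frac12\|\rho-\rho'\|_1$ and measure maps in the diamond norm $\|\cdot\|_\diamond$. The score in [1] is built from the classical fidelity $F(P,Q)=\sum_x\sqrt{P(x)Q(x)}$ of output distributions. Since $\sqrt{PQ}\ge\min(P,Q)$,

$$1-F\le \tfrac12\|\rho-\rho'\|_1. \tag{1}$$

### C. Randomization and Cluster Expansions

A secret uniform Pauli operator sends any qubit state to the maximally mixed state. This fact underlies the quantum one-time pad [10], random decoupling [11], and randomized compiling [12].

Our proof uses two standard tools: resumming a Dyson series around selected faults [13], and counting clusters by trees, as in the theory of polymer expansions [14]. It also builds on the observation that leading-order signaling through a mediator is governed by the expectation of a commutator (see [15, App. A]). That expectation vanishes in a maximally mixed state. Lemma 2 extends this cancellation to every order and every graph.

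## III. Methods

### A. Design of the Guard Protocol

The run has length $T=K\tau$ and is divided into $K$ *windows*.

> **Algorithm 1: Active Padding**
>
> 1. Place the tenants with padding between them, for example by Algorithm 1 of [1].
> 2. Start every unallocated qubit in the maximally mixed state.
> 3. In each window, apply to each such qubit an independent uniform pulse from $\{I,X,Y,Z\}$. The pulse may have any shape that fits in the window.
> 4. Never disclose the random choices.

A *guard* is an unallocated qubit together with the register that holds its current choice. We regard this register as overwritten with a fresh uniform value at both ends of each window. Without crosstalk or errors, a guard has two properties, and these are all that the upper bound uses.

- **(G1)** Its evolution over any time interval preserves the maximally mixed state.
- **(G2)** Its evolution over a full window discards its state and outputs the maximally mixed state.

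### B. Crosstalk Model

Let $V$ be the victim's register and $A$ the joint register of all cotenants. Each includes its owner's ancillas, classical memory, and controllers. All systems are finite-dimensional, and the guards start uncorrelated with the tenants.

A *program* is any sequence of channels and Lindblad evolutions on one register, with no limit on speed. The cotenants may therefore measure, adapt, and collude. The two programs and the ideal guard evolutions form the *background*. To it we add time-dependent *terms* $\mathcal L_u(t)$ of two kinds.

- An **edge** is a term $-i[h_u(t),\cdot\,]$ joining two of the following: $V$, $A$, and the individual guards. It may depend on a guard's pulse choice or a tenant's controller, so it can describe drive leakage.
- A **local error** is a Lindblad generator on one guard. It is *biasing* if it does not always annihilate the identity. Relaxation is biasing, while over-rotation and dephasing are not.

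Let $w_u$ bound $\int\|\mathcal L_u(t)\|_\diamond\,dt$ over every window. For an edge with $\|h_u\|\le J$ we may take $w_u=2J\tau$.

We write $\partial V$ and $\partial A$ for the sets of edges at $V$ and at $A$. A *route* is a walk from $V$ to $A$ whose interior vertices are guards. The padding has depth $p$ if every route visits at least $p$ guards.

### C. Quantifying Crosstalk Interference

The impact matrix of [1] standardizes each row, so it is unchanged when all fidelity losses are multiplied by a constant. A security guarantee needs an absolute measure. We define the *influence*

$$\delta_{A\to V}=\sup\ \tfrac12\|\rho_V-\rho_V'\|_1 .$$

Here $\rho_V$ and $\rho'_V$ are the victim's final states in two runs with the same victim program and the same initial state of $V$. The cotenants' programs and inputs are arbitrary, and the supremum is over all these choices.

An idle cotenant is one such choice, so $\delta_{A\to V}$ bounds the deviation from a standalone run with the same guards. The reverse influence $\delta_{V\to A}$ bounds the cotenants' advantage in distinguishing any two victim circuits or inputs.

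### D. Interference Clusters

Expand the final state $\rho$ in a Dyson series around the background. An *insertion* is a pair $(u,t)$, and a *history* is a finite set of insertions. The contribution of a history is obtained by applying each $\mathcal L_u(t)$ at its time, with background evolution in between. The series converges absolutely.

Two insertions are *adjacent* if they share a guard and lie in the same or consecutive windows. A *cluster* is a connected set of insertions. Sharing a tenant does not make two insertions adjacent.

Fix a set $E$ of edges, and let $\sigma$ be the final state with these edges deleted. In each history that uses $E$, *mark* the latest insertion from $E$ and call its time $t^*$. The *marked cluster* is the connected component of this insertion.

**Lemma 1.** *Let $R(C)$ be the total contribution of the histories with marked cluster $C$. Then $\rho-\sigma$ is the integral of $R(C)$ over clusters that meet $E$, and*

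$$\|R(C)\|_1\le\prod_{(u,t)\in C}\|\mathcal L_u(t)\|_\diamond .$$

*Proof.* Histories that avoid $E$ sum to $\sigma$, and every other history has exactly one marked cluster.

The histories with marked cluster $C$ are exactly the unions $C\cup\omega$ in which $\omega$ has no insertion adjacent to $C$ and no insertion from $E$ after $t^*$. These conditions only forbid certain terms at certain times. Summing over $\omega$ therefore gives the physical evolution with those terms switched off at those times, interrupted by the insertions of $C$. Between interruptions this evolution is a channel, so it has diamond norm 1. ∎

### E. Cancellation of Clusters

Take $E=\partial A$. For each guard, split the windows in which $C$ touches it into maximal consecutive runs, called *segments*.

Consider any history with marked cluster $C$. During a segment, only insertions of $C$ touch the guard. In the windows immediately before and after it, no insertion touches the guard. By (G2), we may treat each segment as a separate system that starts maximally mixed and is finally traced out. At the ends of the run, the initial state and the final trace play the role of these neighboring windows.

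Form a multigraph $\Gamma(C)$ whose vertices are $V$, $A$, and the segments, with one edge for each edge insertion of $C$. All segments are connected to $A$. Call an edge a *bridge* if removing it separates $V$ from $A$. Every path from $V$ to $A$ meets the bridges in the same order.

**Lemma 2.** *The partial trace of $R(C)$ over $A$ and the guards vanishes unless both of the following hold.*

1. *$V$ is connected to $A$ in $\Gamma(C)$.*
2. *The component between any two consecutive bridges contains a biasing insertion.*

*Proof.* We treat each history separately. Background maps preserve the trace, and every $\mathcal L_u$ has traceless output. This gives the following rule.

> $(*)$ Suppose a map with traceless output acts on a group of systems, and no later map couples that group to anything else. Then tracing out the group gives zero.

If condition 1 fails, take the group consisting of $A$ and all segments. No insertion couples a segment to anything outside this group, and none touches $A$ after $t^*$. Rule $(*)$ applies to the marked insertion.

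Now suppose condition 2 fails for consecutive bridges $\beta$ and $\beta'$, with $\beta'$ nearer to $A$. Deleting both leaves three components: one containing $V$, a middle component $M$ made of segments, and a component $N$ containing $A$. Only $\beta$ and $\beta'$ couple $M$ to other systems.

Before the earlier of these two insertions, any insertion inside $M$ gives zero, by (G1) and the absence of biasing insertions. After the later one, any insertion inside $M$ gives zero by $(*)$. We may assume that neither kind occurs.

Expand the two bridge Hamiltonians into products $Q\otimes S$, with $Q$ acting on $M$. For the earlier bridge use

$$[Q\otimes S,\ \mathbb 1_M\otimes O]=Q\otimes[S,O].$$

Between the two bridges, the evolution factorizes across $M$ and its complement. For the later bridge use

$$\operatorname{Tr}_M[Q\otimes S,\ O_M\otimes O]=\operatorname{Tr}(QO_M)\,[S,O].$$

Tracing out $M$ thus leaves a linear combination of terms in which $\beta'$ is replaced by a commutator acting on $N$ alone.

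The marked insertion is either $\beta'$ or an insertion inside $N$. In each term, a map with traceless output therefore acts on $N$ at time $t^*$. After $t^*$, nothing couples $N$ to other systems: $A$ has no further insertions, and the only external insertion on the segments of $N$ was $\beta'$. Rule $(*)$ gives zero. ∎

### F. Counting Clusters

Assign each term a number $x_u\in(0,1]$ such that

$$\sum_{u\text{ acting on }g}\frac{w_u}{x_u}\le\frac1{6e}\qquad\text{for every guard }g. \tag{2}$$

Give insertions the measure $d\mu=\|\mathcal L_u(t)\|_\diamond\,dt/x_u$, and define

$$Y(y_0)=\sum_{n\ge0}\frac1{n!}\int \mathbf 1\big[\{y_0,\dots,y_n\}\text{ is connected}\big]\,d\mu(y_1)\cdots d\mu(y_n).$$

**Lemma 3.** *If $y_0$ touches at most one guard, then $Y(y_0)\le\sqrt e$.*

*Proof.* Bound the indicator by the number of spanning trees rooted at $y_0$. Let $Y_d$ be the resulting sum over trees of depth at most $d$. Splitting a tree at its root gives

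$$Y_0=1,\qquad Y_{d+1}(y)=\exp\int_{y'\text{ adjacent to }y}Y_d(y')\,d\mu(y').$$

By (2), the insertions adjacent to $y$ have measure at most $3/(6e)$ for each guard that $y$ touches. An insertion touches at most two guards, so $Y_d\le e$ by induction. With at most one guard, $Y_{d+1}(y_0)\le\exp\big(e/(2e)\big)=\sqrt e$. Let $d\to\infty$. ∎

## IV. Results

We first show that **active padding bounds the interference of every circuit**. We then show that the bound **transfers across platforms and adds across tenants**. Finally, we show that **its exponent is optimal**.

### A. Worst-Case Interference

Let $\xi$ be the largest $x_u$ among biasing errors, with $\xi=0$ if there are none. For a route $r=(f_0,\dots,f_d)$, define

$$\pi(r)=\max_{i}\ x_{f_i}\prod_{j\ne i}x_{f_j}\max(x_{f_j},\xi).$$

When relaxation is weak, every edge of the route but one is counted twice. Let $\pi_f$ be the supremum of $\pi(r)$ over routes that contain $f$, or zero if there are none.

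**Theorem 1.** *Under Algorithm 1, for any $x_u$ satisfying (2),*

$$\max(\delta_{A\to V},\delta_{V\to A})\ \le\ \sqrt e\,K\sum_{f\in\partial A}\frac{w_f}{x_f}\,\pi_f . \tag{3}$$

*The same bound holds with the sum taken over $\partial V$.*

*Proof.* Let $C$ satisfy both conditions of Lemma 2, and let $\beta_1,\dots,\beta_m$ be its bridges. Then $C$ contains at least $\max(m-1,0)$ biasing insertions.

Duplicate each bridge. No single edge now separates $V$ from $A$, so Menger's theorem gives two edge-disjoint paths between them. Each path uses one copy of every bridge, and their other edges are distinct insertions of $C$. Let $P$ be the path with the larger product of $x$ over non-bridge edges. Since every $x_u\le1$,

$$\prod_{(u,t)\in C}x_u\ \le\ \xi^{\max(m-1,0)}\prod_{i=1}^m x_{\beta_i}\prod_{f\in P\text{ not a bridge}}x_f^2\ \le\ \pi(r).$$

Here $r$ is the route obtained from $P$ by replacing each segment with its guard, and $0^0=1$. Hence $C$ contains an insertion of some $f\in\partial A$ with $\prod_C x_u\le\pi_f$.

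Root $C$ at that insertion. Lemmas 1–3 give

$$\|\rho_V-\sigma_V\|_1\le\sum_{f\in\partial A}\pi_f\int_{\text{insertions of }f}Y\,d\mu\le\sqrt e\,K\sum_{f\in\partial A}\frac{w_f}{x_f}\pi_f .$$

Rooting at the other end of $P$ gives the sum over $\partial V$.

The state $\sigma_V$ is computed with $A$ disconnected, so it does not depend on the cotenants. The triangle inequality now bounds $\delta_{A\to V}$. The model and $\pi$ are symmetric in $V$ and $A$, which gives the bound on $\delta_{V\to A}$. ∎

### B. Cross-Platform Guarantee

**Corollary 1.** *Suppose every edge has $\|h\|\le J$. Suppose each guard has at most $\Delta$ edges, and local errors with $\sum_u\sup_t\|\mathcal L_u\|_\diamond\le\eta$. Put*

$$\theta=6e\,(2\Delta J+\eta)\,\tau,\qquad b=\min(|\partial V|,|\partial A|).$$

*If $\theta<1$ and the padding has depth $p$, then*

$$\boxed{\ \max(\delta_{A\to V},\delta_{V\to A})\le2\sqrt e\;bJT\,\theta^{2p}.\ } \tag{4}$$

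*Proof.* The choice $x_u=\theta$ satisfies (2). A route with $d\ge p$ interior vertices has $\pi(r)=\theta^{2d+1}$. Substitute $w_f=2J\tau$ in (3). ∎

Influence at most $\varepsilon$ is therefore guaranteed by any depth

$$p\ge\frac{\ln(2\sqrt e\,bJT/\varepsilon)}{2\ln(1/\theta)} .$$

The circuits enter (4) only through their duration and boundary size. The platform enters only through $J$ and $\theta$. Moving to a new lattice requires new bounds on these quantities, but no new pairing experiments.

Table I evaluates (4) at assumed parameters. For scale, the median $ZZ$ coefficient reported for `ibm_kingston` in [6] is $2\pi\times903\ \mathrm{Hz}\approx5.7\times10^3\ \mathrm{s}^{-1}$.

**Table I.** Bound (4), rounded up, for $J=10^4\,\mathrm{s}^{-1}$, $\eta=4\times10^4\,\mathrm{s}^{-1}$, $\tau=40$ ns, $T=100\,\mu$s, and $b=10$. These values are not measurements.

| Crosstalk graph | $p=1$ | $p=2$ | $p=3$ |
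|---|---|---|---|
| Heavy-Hex ($\Delta=3$) | $0.15$ | $6.0\times10^{-4}$ | $2.6\times10^{-6}$ |
| Square ($\Delta=4$) | $0.21$ | $1.3\times10^{-3}$ | $7.6\times10^{-6}$ |

### C. Adding More Circuits

Place tenants $V_1,\dots,V_n$ on a chip where the hardware bounds of Corollary 1 hold at every site. For each pair $i,j$, consider the layout that contains only these two tenants, with guards everywhere else. For $f\in\partial V_j$, let $d_i(f)$ be the fewest guards on a route from $V_i$ that ends in $f$. Define

$$\hat{\mathcal I}(i,j)=2\sqrt e\,JT\sum_{f\in\partial V_j}\theta^{2d_i(f)} .$$

**Corollary 2.** *Let $F_i$ be the fidelity between tenant $i$'s output with all tenants running and its output with the others idle. For all programs,*

$$1-F_i\le\sum_{j\ne i}\hat{\mathcal I}(i,j).$$

*Proof.* Apply (1) and (3) with $x_u=\theta$ and $A=\bigcup_{j\ne i}V_j$. Group the edges of $\partial A$ by tenant. Any route from $V_i$ to $V_j$ in the full layout is also a route in their two-tenant layout, so $\pi_f\le\theta^{2d_i(f)+1}$. ∎

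With these entries, the pairwise sum that the scheduler of [1] minimizes is an upper bound on the total fidelity loss. The entries are computed by breadth-first search.

### D. Limits of Any Padding Protocol

Consider a chain of qubits $0,1,\dots,p+1$, with $p\ge1$ and no local errors. Qubit $0$ is the victim and qubit $p+1$ is the cotenant.

A *clocked protocol* leaves the padding alone during a public interval of length $\tau_0$ in each window. At other times it may apply any channel to all padding qubits and a private memory. This allows resets, measurements, entangling gates, and secret pulse sequences. The protocol is fixed before the couplings are chosen.

**Theorem 2.** *Let $\phi=J\tau_0/(2p+1)\le\pi/4$ and $s=\sin2\phi$. For every clocked protocol, the following hold.*

*(a) If $1\le K\le s^{-2p}/4$, there are time-dependent nearest-neighbor couplings of norm at most $J$ with*

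$$\delta_{A\to V}\ge\tfrac12K s^{2p+1}.$$

*(b) If the run consists of one idle interval, there are constant couplings of norm at most $J$ with*

$$\delta_{A\to V}\ge\frac{2(J\tau_0)^{2p+1}}{(2p+1)(p!)^2}\big(1-O_p(J\tau_0)\big).$$

*Proof.* Switch the couplings on only during idle intervals. In each interval, conjugate them by an independent uniform Pauli string on the padding. After averaging over this string, the tenants evolve as if the padding entered the interval maximally mixed and uncorrelated with them. The provider's other operations do not change the tenants' joint state.

Some fixed choice of strings gives at least the average difference in outcome probabilities. It therefore suffices to treat padding that is freshly maximally mixed in each interval.

(a) Let the cotenant idle in the $Z$ eigenstate with eigenvalue $z=\pm1$. Define

$$G_j=e^{-i\phi X_jZ_{j+1}},\qquad W=G_{p-2}\cdots G_0,$$

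with $W=\mathbb 1$ if $p=1$. The gate $G_p$ acts as $R=e^{-i\phi zX_p}$. In each interval, use the couplings to apply

$$U=W^\dagger\,e^{-i\phi X_{p-1}Y_p}\,R\,e^{-i\phi X_{p-1}Z_p}\,W .$$

This is a product of $2p+1$ gates, each taking time $\phi/J$. The three middle gates multiply to $m_0+X_{p-1}m_1$, where

$$m_0=\cos^2\!\phi\;R-\sin^2\!\phi\;Y_pRZ_p,\qquad m_1=-\tfrac{is}{2}\,(Y_pR+RZ_p).$$

Put $c=\cos2\phi$. Repeated use of $G_j^\dagger X_{j+1}G_j=cX_{j+1}-sX_jY_{j+1}$ gives

$$W^\dagger X_{p-1}W=(-s)^{p-1}X_0Y_1\cdots Y_{p-1}+B,$$

where

$$B=c\sum_{j=1}^{p-1}(-s)^{p-1-j}X_jY_{j+1}\cdots Y_{p-1}.$$

Thus $U=u_0+X_0u_1$, with $u_0=m_0+Bm_1$ and $u_1=(-s)^{p-1}Y_1\cdots Y_{p-1}m_1$.

Let $\operatorname{tr}$ be the normalized trace on the padding. We have $\operatorname{tr}(u_1^\dagger u_0)=0$. For $p\ge2$, this follows from orthogonality of Pauli strings on qubits $1,\dots,p-1$. For $p=1$, each of the four terms of $\operatorname{tr}(m_1^\dagger m_0)$ reduces to $\operatorname{tr}Y$ or $\operatorname{tr}Z$.

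The victim therefore undergoes a bit-flip channel. Since $R^\dagger Y_pR=cY_p-zsZ_p$, the flip probability is

$$q_z=\operatorname{tr}(u_1^\dagger u_1)=\tfrac12s^{2p}(1-zs).$$

A victim idling in $|0\rangle$ finally reads 1 with probability $\frac12[1-(1-2q_z)^K]$. The two values of $z$ give probabilities that differ by at least

$$K(q_{-1}-q_{+1})(1-2q_{-1})^{K-1}\ge Ks^{2p+1}(1-2Ks^{2p})\ge\tfrac12Ks^{2p+1}.$$

(b) Take

$$H=JZ_0Z_1+\frac J2\sum_{j=1}^{p}(X_jX_{j+1}+Y_jY_{j+1}).$$

The victim prepares $|+\rangle$ and measures $Y$. The cotenant prepares a $Z$ eigenstate as before.

Conjugation by $Z_{j+1}\cdots Z_{p+1}$ reverses the sign of hopping term $j$ alone, and it fixes the initial state and $Y_0$. Hence $\langle Y_0\rangle$ is even in each hopping strength. Its $z$-dependent part vanishes if any edge is removed. The lowest possible order is therefore $2p+1$, with the $ZZ$ edge used once.

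To first order in that edge, $\langle Y_0\rangle=2J\int_0^{\tau_0}\langle Z_1(t)\rangle\,dt$, evaluated in the hopping chain. This chain consists of free fermions, so $\langle Z_1(t)\rangle=z|a(t)|^2$, where $a(t)$ is the amplitude for one particle to make $p$ hops. To leading order $|a(t)|=(Jt)^p/p!$. Integrating proves the claim. ∎

Algorithm 1 is a clocked protocol with $\tau_0=\tau/2$ when its pulses fit in half a window. For fixed $p$, small $J\tau$, and $K$ in the range of part (a), Corollary 1 and Theorem 2 thus determine the best achievable worst-case influence on the chain:

$$\Theta\big(K(J\tau)^{2p+1}\big).$$

The usual alternatives do not reach this order.

**Proposition 1.** *On the same chain, let the padding start in $|0\cdots0\rangle$.*

*(a) With idle padding, there are constant couplings of norm at most $J$ that give $\delta_{A\to V}=1$ at $T=\pi(p+2)/(4J)$. With any public sequence of single-qubit pulses, time-dependent couplings do the same.*

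*(b) If the padding is reset to $|0\cdots0\rangle$ before each idle interval, there are constant couplings for which one interval gives*

$$\delta_{A\to V}\ge\frac{(J\tau_0)^{p+1}}{(p+1)!}\big(1-O_p(J\tau_0)\big).$$

*Proof.* (a) On a chain of $n$ qubits, the couplings $\frac\lambda4\sqrt{j(n-j)}\,(XX+YY)$, $j=1,\dots,n-1$, carry one excitation perfectly from end to end in time $\pi/\lambda$ [16]. Take $n=p+2$ and $\lambda=4J/n$. If public pulses are applied, conjugate the couplings by the accumulated pulses. In the pulse frame, the dynamics is then unchanged.

(b) Put $\frac J2(XX+YY)$ on every edge. Start the victim in $|0\rangle$ and the cotenant in $|\pm\rangle$. The trace distance between the victim's two states is the modulus of the amplitude for $p+1$ hops, which has the stated leading term. ∎

### E. Cost of the Guards

Randomized guards add some noise of their own, but only at second order in the couplings. Assume the setting of Corollary 1 with $p\ge1$. Assume also that each edge in $\partial V$ has zero partial trace over its guard, since a nonzero partial trace is a field on the victim alone.

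Apply Lemma 1 with $E=\partial V$. A cluster with one insertion vanishes, because its guard starts maximally mixed and is traced out. Every other cluster has $\prod x_u\le\theta^2$. By Lemma 3, the victim's state differs from that of a fully disconnected victim by at most $2\sqrt e\,|\partial V|\,JT\theta$ in trace norm.

This constant is too loose to be useful at the parameters of Table I, although simple cases can be computed exactly. With instantaneous pulses, a $ZZ$ edge to an otherwise uncoupled guard flips the victim's phase with probability $\sin^2(J\tau)$ per window. At those parameters, this totals at most $4\times10^{-4}$ per edge.

## V. Discussion and Future Work

Within our model, a scheduler does not have to recognize aggressive or sensitive circuits in order to contain them. Every circuit obeys the same bound, including one designed to evade a classifier. The provider needs only bounds on the couplings and guard errors, and never inspects or recompiles a job. The required padding grows as $\log T$, whereas idle padding needs depth linear in $T$ in the worst case.

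*Future Work:* The next step is to add Algorithm 1 to the pairing experiments of [1]. It would also be useful to combine it with the Pauli frame of [6], which hides input states even across direct couplings.

*Limitations:*

- **Hardware validation.** We report no experiments or simulations. Shared readout, chip-wide heating, terms that couple three or more vertices, and cotenant-dependent gate timing lie outside the model.
- **Direct couplings.** An edge $f$ from $A$ straight to $V$ contributes $\sqrt eKw_f$ to (3), with no suppression. Long-range drive attacks [17] can create such edges, and they must be included in the graph.
- **Worst-case scope.** If all crosstalk is nearest-neighbor $ZZ$, ideal idle padding already blocks signaling. Our gain concerns couplings of unknown form.
- **Optimality.** The exponent is optimal among clocked protocols. The constants are not matched, and the lower bound that grows with $K$ uses time-dependent couplings.
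- **Security notion.** We bound each party's dependence on the other's program and input. We do not bound correlations caused by shared noise. For repeated shots, $T$ is the total duration.
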